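\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\providecommand{\MSC}[1]{{\textit{MSC codes:}} #1}

\begin{document}

\title{A quadratic inequality for the number of $\F_q$--points on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X$ be an affine hypersurface of degree $d$ over a finite field $\F_q$. Slavov found two explicit intervals that $\#X(\F_q)$ must avoid. We deduce both from one quadratic inequality, which carries any gap in the point counts of plane curves to hypersurfaces of every dimension. The proof needs no tail estimate and no enumeration of planes, and it gives better constants under fewer hypotheses.
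\end{abstract}

\MSC{14G15, 14J70, 11G25}

\section{Introduction}

Fix a finite field $\F_q$ and integers $n\geq 3$ and $d\geq 1$. Throughout, $X\subset\A^n$ is the hypersurface defined by a polynomial $f\in\F_q[x_1,\dots,x_n]$ of degree $d$, and $N=\#X(\F_q)$. We do not assume that $X$ is irreducible unless we say so.

The starting point is the classical estimate for curves.

\begin{thm}[Weil, \cite{Weil}; see also \cite{AP}]
If $C\subset\A^2$ is an absolutely irreducible curve of degree $k$ over $\F_q$, then
\begin{equation}
|\#C(\F_q)-q|\leq (k-1)(k-2)\sqrt q+k+1.
\label{weil}
\end{equation}
\end{thm}

Lang and Weil \cite{LW} extended this to higher dimensions. For absolutely irreducible $X$, Cafure and Matera \cite[Theorem 5.2]{CM} obtained the explicit form
\begin{equation}
|N-q^{n-1}|\leq (d-1)(d-2)q^{n-3/2}+5d^{13/3}q^{n-2}
\label{cm}
\end{equation}
by studying the plane sections of $X$. Using these sections together with Tao's random sampling method \cite{Tao}, Slavov showed that a weak lower bound on $N$ forces a strong one.

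\begin{thm}[Slavov, {\cite[Theorem 4]{Slavov}}]
Let $0<\alpha<1$ and $e>1/\alpha^2$. If
\[N>\max\left(\frac{d^2}{4(1-\alpha)},\ \frac{e}{e\alpha^2-1}\right)q^{n-2},\]
then
\[N>q^{n-1}-(d-1)(d-2)q^{n-3/2}-(d+1+e)q^{n-2}.\]
\label{slavov}
\end{thm}

The proof in \cite{Slavov} first counts the planes through one and through two points, in order to estimate the mean and variance of the size of a random section. It then sorts the planes into good and bad ones and bounds the proportion of bad planes by Chebyshev's inequality. Summing over the good planes gives an inequality with $N$ on both sides, and the parameter $e$ is used to solve it. The sequel \cite{Slavov2} follows the same route, and we know of no other proof.

We give a direct proof of the following statement, using only \eqref{weil} and B\'ezout's theorem for plane curves.

\begin{thm}
Let $0<\alpha<1$. If
\[N>\frac{d^2}{4(1-\alpha)}\,q^{n-2},\]
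then
\[N>q^{n-1}-(d-1)(d-2)q^{n-3/2}-\left(d+1+\frac1\alpha\right)q^{n-2}.\]
\label{lower}
\end{thm}

Since $e>1/\alpha^2>1/\alpha$, this contains Theorem \ref{slavov} for every admissible pair $(\alpha,e)$. For example, $\alpha=2/3$ gives

\begin{Cor}
If $N>\frac34d^2q^{n-2}$, then
$N>q^{n-1}-(d-1)(d-2)q^{n-3/2}-\left(d+\frac52\right)q^{n-2}$.
\end{Cor}

Corollary 5 of \cite{Slavov} has $d+10$ in place of $d+\frac52$. For large $q$, the excluded values of $N/q^{n-2}$ are shown below.

\begin{center}
\begin{tikzpicture}
\draw[thick](-5.5,0)--(6.5,0);
\fill (-5.2,0) circle (2pt);
\node at (-5.2,-0.55){$0$};
\fill (6,0) circle (2pt);
\node at (6,-0.55){$q$};
\draw[red,ultra thick](-4,0)--(-4,0.9)--(2,0.9)--(2,0);
\draw[red,thick,fill=white](-4,0) circle (3.5pt);
\fill[red](2,0) circle (4pt);
\node[red] at (-1,0.45){forbidden};
\node at (-4,-0.55){$\frac34d^2$};
\node at (2,-0.55){$q-(d-1)(d-2)\sqrt q-d-\frac52$};
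\end{tikzpicture}
\end{center}

The same argument produces a forbidden interval above $q^{n-1}$.

\begin{thm}
Let $0<\gamma<1$. If
\[N<(2-\gamma)q^{n-1}-(d-2)(d-3)q^{n-3/2}-\left(\frac{d^2}{4}+d+2\right)q^{n-2},\]
then
\[N\leq q^{n-1}+(d-1)(d-2)q^{n-3/2}+(d+1)q^{n-2}+\frac{N}{\gamma q}.\]
\label{upper}
\end{thm}

This contains Theorem 8 of \cite{Slavov}. That theorem has further parameters, including $A,B>0$, and three further hypotheses, one of which is $N<B\gamma^2q^{n-1}$. Its conclusion is
\[N<q^{n-1}+(d-1)(d-2)q^{n-3/2}+(d+1+Bd+A/q)q^{n-2},\]
which follows from ours because $N/(\gamma q)<B\gamma q^{n-2}<Bdq^{n-2}$. We also obtain the following bound, which appears in \cite[Theorem 1]{Slavov2} with $1+\pi^2/6$ in place of the coefficient $2$.

\begin{Cor}
If $X$ is absolutely irreducible, then
\[N\leq q^{n-1}+(d-1)(d-2)q^{n-3/2}+2q^{n-2}+O_d(q^{n-5/2}).\]
\label{two}
\end{Cor}

Here is the idea. We keep from \cite{Slavov} the use of a second moment, and the fact that the number $Z$ of points on a plane section avoids a long interval $(a,b)$. We express this fact as
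\[(Z-a)(Z-b)\geq 0\]
and take the expectation. The result is already the desired bound on $N$, so we never need to know how often $Z$ falls on either side of the gap. Nor does it matter how large $Z$ can be. Thus the upper interval requires neither the Schwartz--Zippel lemma nor the separate estimate for planes inside $X$ used in \cite{Slavov}, and the Abel summation of \cite{Slavov2} also disappears. To avoid counting planes, we average over all affine maps $\A^2\to\A^n$, including the degenerate ones.

Both devices are familiar elsewhere. Averaging a quadratic function of intersection numbers is the ``variance method'' of finite geometry (see \cite{Stinson}). In particular, Adriaensen and Denaux \cite[Section 3]{AD} use that method to pass a gap in intersection sizes to subspaces of larger dimension. The same quadratic, with the opposite sign, proves the Bhatia--Davis inequality \cite{BD}. Sampling by a random affine map is a standard source of pairwise independence, as in Chor and Goldreich \cite{CG}. Our contribution is to apply these devices to the present problem. Theorem \ref{lower} is proved in Section \ref{sec_lower}, and the upper bounds in Section \ref{sec_upper}.

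\section{Proof of the theorem on the ``lower'' interval}
\label{sec_lower}

Put $\mu=N/q^{n-2}$. For $g\in\F_q[s,t]$, let $z(g)$ be the number of zeros of $g$ in $\F_q^2$. Polynomials of degree at most $d$ include the zero polynomial.

\begin{Lem}
Let $a<b$ be real numbers such that no $g\in\F_q[s,t]$ of degree at most $d$ has $a<z(g)<b$. Then
\[(\mu-a)(b-\mu)\leq\mu.\]
\label{gap}
\end{Lem}

\begin{proof}
Choose $u,v,w\in\F_q^n$ independently and uniformly, and let $Z=z(g)$, where
\[g(s,t)=f(u+sv+tw).\]
Any two of the vectors $(1,s,t)\in\F_q^3$ are linearly independent, so the $q^2$ points $u+sv+tw$ are uniform in $\F_q^n$ and pairwise independent. Each lies on $X$ with probability $p=N/q^n$. Hence $\E Z=q^2p=\mu$ and $\E Z^2=q^2p+q^2(q^2-1)p^2\leq\mu+\mu^2$. Since $Z$ never lies in $(a,b)$,
\[0\leq\E\big[(Z-a)(Z-b)\big]\leq\mu+\mu^2-(a+b)\mu+ab=\mu-(\mu-a)(b-\mu).\qedhere\]
\end{proof}

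The gap that we need is the one in \cite[Lemma 11]{Slavov}. We prove it by applying the conjugation argument of \cite[Lemma 2.3]{CM} to all components at once.

\begin{Lem}
Let $g\in\F_q[s,t]$ have degree at most $d$.
\begin{itemize}
\item[a)] If an absolutely irreducible polynomial in $\F_q[s,t]$ divides $g$, then
\[z(g)\geq q-(d-1)(d-2)\sqrt q-d-1.\]
\item[b)] Otherwise, $z(g)\leq d^2/4$.
\end{itemize}
\label{first_gap}
\end{Lem}

\begin{proof}
Part a) is trivial for $g=0$. For $g\neq0$, apply \eqref{weil} to the given factor.

In b), Frobenius permutes the geometric components of $\{g=0\}$ and fixes none of them. Choose one component from each orbit, let $C_1$ be their union, and let $C_2$ be the union of the remaining components. An $\F_q$--point on a component lies on all of its conjugates, hence on $C_1\cap C_2$. By B\'ezout's theorem, $z(g)\leq\deg C_1\cdot\deg C_2\leq d^2/4$.
\end{proof}

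\begin{proof}[Proof of Theorem \ref{lower}]
Let $a=d^2/4$ and $b=q-(d-1)(d-2)\sqrt q-d-1$. The hypothesis says that $\mu-a>\alpha\mu>0$, and the conclusion says that $b-\mu<1/\alpha$. We may therefore assume that $a<\mu<b$. Lemmas \ref{gap} and \ref{first_gap} then give
\[b-\mu\leq\frac{\mu}{\mu-a}<\frac1\alpha.\qedhere\]
\end{proof}

\section{Proof of the theorem on the ``upper'' interval}
\label{sec_upper}

We now apply Lemma \ref{gap} to a second gap, that of \cite[Lemma 13]{Slavov}. We include its verification, which follows the same cases as in \cite{Slavov}. Write $\delta(k)=(k-1)(k-2)$. This function is nonnegative on the integers and nondecreasing on the positive integers.

\begin{Lem}
Every $g\in\F_q[s,t]$ of degree at most $d$ satisfies at least one of the following:
\begin{itemize}
\item[a)] $z(g)\leq q+\delta(d)\sqrt q+d+1$;
\item[b)] $z(g)\geq 2q-\delta(d-1)\sqrt q-(d^2/4+d+2)$.
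\end{itemize}
\label{second_gap}
\end{Lem}

\begin{proof}
If $g=0$, then $z(g)=q^2\geq2q$. For $g\neq 0$, consider the distinct absolutely irreducible factors of $g$ in $\F_q[s,t]$, up to scalars.

If there are none, Lemma \ref{first_gap} gives $z(g)\leq d^2/4=\delta(d)+1-\frac34(d-2)^2$, so a) holds.

If there is exactly one, say $h$ of degree $k$, write $g=h^rg_1$ with $h\nmid g_1$ and put $m=\deg g_1$. Then $k+m\leq d$, and $m\neq1$ because a linear polynomial is absolutely irreducible. If $m=0$, then $z(g_1)=0$. If $m\geq2$, we apply Lemma \ref{first_gap} b) with $m$ in place of $d$. In both cases,
\[z(g_1)\leq\frac{m^2}{4}\leq m(m+2k-3)=\delta(k+m)-\delta(k)\leq\big(\delta(d)-\delta(k)\big)\sqrt q.\]
Adding the upper bound \eqref{weil} for $z(h)$ gives a).

If there are at least two, take two of them, of degrees $k$ and $l$. Then $k+l\leq d$, and they have at most $kl\leq d^2/4$ common zeros by B\'ezout's theorem. By \eqref{weil},
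\[z(g)\geq 2q-\big(\delta(k)+\delta(l)\big)\sqrt q-(d+2)-\frac{d^2}{4}.\]
This gives b), since $\delta(k)+\delta(l)=\delta(k+l-1)-2(k-1)(l-1)\leq\delta(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $a$ and $b$ be the right-hand sides in parts a) and b) of Lemma \ref{second_gap}. The hypothesis says that $b-\mu>\gamma q$, and the conclusion says that $\mu-a\leq\mu/(\gamma q)$. We may therefore assume that $a<\mu<b$. Lemma \ref{gap} then gives
\[\mu-a\leq\frac{\mu}{b-\mu}\leq\frac{\mu}{\gamma q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By Aubry and Perret \cite[Corollary 2.5]{AP}, an absolutely irreducible $h\in\F_q[s,t]$ of degree $k$ satisfies $z(h)\leq q+\delta(k)\sqrt q+1$. With this bound for $z(h)$, the proof of Lemma \ref{second_gap} gives part a) with right-hand side $a=q+\delta(d)\sqrt q+1$. Keep $b$ as above. By \eqref{cm}, both $\mu$ and $b-\mu$ are $q+O_d(\sqrt q)$. So for $q$ large in terms of $d$ we have $b>\max(a,\mu)$, and Lemma \ref{gap} gives
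\[\mu\leq a+\frac{\mu}{b-\mu}=q+\delta(d)\sqrt q+2+O_d(q^{-1/2}).\]
For the finitely many remaining $q$, the claim follows from \eqref{cm} by enlarging the implied constant.
\end{proof}

\end{document}
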